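\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\an}{\mathrm{an}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\op}{^{\mathrm{op}}}
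\newcommand{\id}{\mathrm{id}}
\newcommand{\Tan}{\cT_{\an}}
\newcommand{\Tdisc}{\cT_{\disc}}
\newcommand{\Strloc}{\mathrm{Str}^{\mathrm{loc}}}
\newcommand{\Funloc}{\mathrm{Fun}^{\mathrm{loc}}}
\newcommand{\Funlim}{\mathrm{Fun}^{\mathrm{lim}}}
\newcommand{\Mod}{\textrm{-}\mathrm{Mod}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Analytic modules by descent and rescaling]{Modules in derived $\C$-analytic geometry: a proof by descent and rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Porta proved that the modules on a derived $\C$-analytic space are the spectrum objects in analytic algebras over its structure sheaf.
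We give a short proof, which applies to every analytic structure on every $\infty$-topos and therefore also settles a conjecture of his.
Its analytic content is that a convergent power series still converges when its terms of degree $d\ge 2$ are divided by $2^d-2$.
As an application, we obtain the structure theorem for analytic square-zero extensions in the same generality.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\paragraph{\textbf{Overview and organization of the paper.}}
In J.~Lurie's approach to derived $\C$-analytic geometry \cite{DAGV,DAGIX}, a structure sheaf $\cO$ is a sheaf of simplicial commutative rings $\cO\alg$ together with an action of holomorphic functions.
One can define $\cO$-modules either by forgetting this action or by stabilizing the $\infty$-category of analytic algebras over $\cO$.
The main theorem of \cite{PortaII} says that the two definitions agree.
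Section~\ref{sec:modules} contains a complete new proof of it.
Section~\ref{sec:sqzero}, on which that proof does not depend, treats the application to square-zero extensions.

\medskip

\paragraph{\textbf{Modules as spectrum objects.}}
Let $\Tan$ be the pregeometry of open subsets of the spaces $\C^m$.
For a $\Tan$-structure $\cO$ on an $\infty$-topos $\cX$, passing to underlying algebras gives a comparison functor
\[ \Phi_\cO\colon \Sp(\Strloc_{\Tan}(\cX)_{/\cO})\longrightarrow \cO\alg\Mod . \]

\begin{introthm}[Theorem~\ref{thm:main}]
The functor $\Phi_\cO$ is an equivalence for every $\infty$-topos $\cX$ and every $\Tan$-structure $\cO$ on $\cX$.
\end{introthm}

For derived $\C$-analytic spaces this is \cite[Theorem 1.2]{PortaII}.
For arbitrary structures on hypercomplete $\infty$-topoi it is the conjecture of \cite[\S1.6]{PortaII}, of which we know no earlier proof.

Porta's argument constructs a $t$-structure on the source, passes to stalks through a study of left adjointable squares, reduces to discrete rings by a flatness theorem for relative analytification, and ends with a computation with Jacobians.
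Porta and T.~Y.~Yu gave a second proof, for a formulation with abelian group objects that also covers non-archimedean fields \cite[Theorem 4.5]{PY}.
They reduce to connected augmented algebras, then to stalks, and again conclude by flatness.
Another approach to modules goes through differential graded models \cite{Pridham}, which must first be compared with Lurie's.
For the parallel theory of $C^\infty$-rings, see \cite{Nuiten,Steffens}.

Our proof uses no stalks, $t$-structures, analytification functor or flatness.
Nor does it use the theorem of \cite{DAGIX} that $(-)\alg$ preserves pushouts along effective epimorphisms.
It has three steps.
\begin{enumerate}
\item The statement makes sense for any functor $\Tan\to\cX$ in place of $\cO$, and it is then stable under colimits. So it is enough to treat the set-valued functors $\Hom(U,-)$.
\item For these, both stable categories have an explicit compact generator. One is built from convergent power series, the other from polynomials.
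\item On convergent series modulo polynomials, the operator $f(v)\mapsto f(2v)-2f(v)$ is bijective. Stabilization makes every functor additive, and so it makes this operator zero. Hence the two generators agree.
\end{enumerate}

\medskip

\paragraph{\textbf{Analytic square-zero extensions.}}
The same reduction shows that along an effective epimorphism analytic and algebraic derivations coincide.
This extends Porta's structure theorem \cite[Corollary 2.7]{PortaII} to all structured topoi.

\begin{introthm}[Corollary~\ref{cor:structure}]
A local morphism of $\Tan$-structures is an analytic square-zero extension by an $n$-connective and $2n$-truncated module if and only if its underlying morphism of algebras is an $n$-small extension.
\end{introthm}

\medskip

\paragraph{\textbf{Conventions.}}
We write $\cS$, $\cS_*$ and $\Sp$ for the $\infty$-categories of spaces, pointed spaces and spectra, $\Map$ for mapping spaces and $\map$ for mapping spectra.
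Indexing is homological.
Besides the basic formalism of \cite{HTT,HA}, the proof of Theorem~\ref{thm:main} uses the following general facts.
\begin{enumerate}
\item[(F1)] If $\cY$ is an $\infty$-topos, then $Y\mapsto\cY_{/Y}$ carries small colimits to limits \cite[6.1.3.9]{HTT}.
\item[(F2)] The Yoneda embedding identifies a presentable $\infty$-category $\cC$ with the $\infty$-category $\Funlim(\cC\op,\cS)$ of functors preserving small limits \cite[5.5.2.2]{HTT}.
\item[(F3)] In a cocomplete stable $\infty$-category, a compact object $G$ for which $\map(G,-)$ is conservative generates everything under shifts and colimits \cite[Lemma 2.2.1]{SS}.
\item[(F4)] The homotopy groups of the diagonal of a multisimplicial abelian group are the homology groups of its total complex (Eilenberg--Zilber; see \cite[\S2]{DP}).
\end{enumerate}

\medskip

\paragraph{\textbf{Acknowledgments.}}
Several ideas below are borrowed.
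Lemma~\ref{lem:slice} is an observation from \cite[\S1]{PortaI}, which we reprove.
The generator in step (2) is obtained by evaluating free algebras on spheres. This is S.~Schwede's description of the stable homotopy of an algebraic theory \cite{Schwede}, which rests on G.~Segal's $\Gamma$-spaces \cite{Segal}.
Additivity in the stable range is due to A.~Dold and D.~Puppe \cite{DP}.
D.~Clausen and P.~Scholze prove a vanishing theorem by comparing multiplication by $2$ inside and outside the Breen--Deligne resolution \cite[Lecture IV]{Condensed}, and step (3) applies the same device to power series.
Finally, \v{C}ech nerves were already used to lift derivations in \cite[\S2]{PortaII}.

\section{Sheaves of analytic modules}\label{sec:modules}

\subsection{Statement of the main result}

We use the pregeometries of \cite{PortaII}.
The objects of $\Tan$ are the open subsets of the spaces $\C^m$ and its morphisms are the holomorphic maps.
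The admissible morphisms are the open immersions, and the coverings are the open coverings.
The subcategory $\Tdisc\subset\Tan$ consists of the spaces $\C^m$ and the polynomial maps.
Its admissible morphisms are the isomorphisms, and its topology is trivial.
We denote restriction from $\Tan$ to $\Tdisc$ by $(-)\alg$, and we let $\cT$ stand for either pregeometry.

A \emph{$\cT$-structure} on an $\infty$-topos $\cX$ is a functor $\cO\colon\cT\to\cX$ that preserves finite products and pullbacks of admissible morphisms, and sends each covering $\{V_i\to V\}$ to an effective epimorphism $\coprod\cO(V_i)\to\cO(V)$.
A natural transformation is \emph{local} if its naturality squares on admissible morphisms are cartesian.
Structures and local transformations form the $\infty$-category $\Strloc_\cT(\cX)$.

A $\Tdisc$-structure is a sheaf of simplicial commutative $\C$-algebras.
Following \cite[\S1.1]{PortaII}, we identify $\cO\alg\Mod$ with $\Sp(\Strloc_{\Tdisc}(\cX)_{/\cO\alg})$ by the purely algebraic result \cite[7.3.4.14]{HA}.
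This identification is part of the definition of the comparison functor, and the proof does not use it.

\begin{thm}\label{thm:main}
Let $\cX$ be an $\infty$-topos and let $\cO$ be a $\Tan$-structure on $\cX$.
Then $(-)\alg$ induces an equivalence
\[ \Phi_\cO\colon\Sp(\Strloc_{\Tan}(\cX)_{/\cO})\longrightarrow\Sp(\Strloc_{\Tdisc}(\cX)_{/\cO\alg})=\cO\alg\Mod . \]
\end{thm}

\subsection{Algebras over an arbitrary functor}

We begin by removing all conditions on $\cO$.
A \emph{chart} in $\cT$ is a finite, possibly empty, family of morphisms $p_i\colon V\to V_i$ such that $V\to\prod V_i$ is admissible.

\begin{defin}
Let $X\colon\cT\to\cX$ be any functor.
We let $\Loc(X)\subset\Fun(\cT,\cX)_{/X}$ be the full subcategory of those $A\to X$ for which
\begin{equation}\label{eq:chart}
A(V)\longrightarrow X(V)\times_{\prod X(V_i)}\prod A(V_i)
\end{equation}
is an equivalence for every chart.
\end{defin}

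This subcategory is closed under limits.

\begin{lem}\label{lem:slice}
If $\cO$ is a $\cT$-structure, then $\Loc(\cO)=\Strloc_\cT(\cX)_{/\cO}$.
\end{lem}

\begin{proof}
It is enough to test \eqref{eq:chart} on two kinds of charts: the projections of a product, and a single admissible morphism.
So $A\to\cO$ lies in $\Loc(\cO)$ exactly when $A$ preserves finite products and $A\to\cO$ is local.

Such an $A$ is a $\cT$-structure.
Indeed, for a covering $\{V_i\to V\}$ the map $\coprod A(V_i)\to A(V)$ is a base change of $\coprod\cO(V_i)\to\cO(V)$.
Moreover, for $W\to V$ admissible and $V'\to V$ arbitrary,
\begin{align*}
A(V'\times_VW)&\simeq A(V')\times_{\cO(V')}\cO(V'\times_VW)\\
&\simeq A(V')\times_{\cO(V)}\cO(W)\simeq A(V')\times_{A(V)}A(W).
\end{align*}
Finally, every morphism of $\Loc(\cO)$ is local, by cancellation of cartesian squares.
\end{proof}

\begin{lem}\label{lem:descent}
The assignments $X\mapsto\Loc(X)$ and $X\mapsto\Sp(\Loc(X))$, made contravariant by base change, carry small colimits in $\Fun(\cT,\cX)$ to limits.
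\end{lem}

\begin{proof}
Given $X'\to X$, the map \eqref{eq:chart} for $A\times_XX'$ is the pullback of the one for $A$ along $X'(V)\to X(V)$.
Hence base change preserves $\Loc$.
If $X=\colim X_\alpha$, then $X(V)=\colim X_\alpha(V)$, so a map over $X(V)$ is an equivalence if and only if its pullback to each $X_\alpha(V)$ is one.
Therefore the equivalence (F1) for the $\infty$-topos $\Fun(\cT,\cX)$ restricts to $\Loc(X)\simeq\lim\Loc(X_\alpha)$.
The transition functors are left exact, and $\Sp(-)$ commutes with limits along left exact functors.
\end{proof}

A chart in $\Tdisc$ is also a chart in $\Tan$.
So for every functor $X\colon\Tan\to\cX$ restriction defines a left exact functor $\Loc(X)\to\Loc(X\alg)$, and hence a functor
\[ \Phi_X\colon\Sp(\Loc(X))\longrightarrow\Sp(\Loc(X\alg)), \]
naturally in $X$.
By Lemma~\ref{lem:slice}, for $X=\cO$ this is the functor of Theorem~\ref{thm:main}.

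\subsection{Reduction to the corepresentable case}\label{subsec:reduction}

Fix $U\in\Tan$.
Let $R$ be its ring of holomorphic functions and let $h_U=\Hom_{\Tan}(U,-)$.
We write $\cE_\an$ for the category of elements of $h_U$.
Its objects are the pairs $(V,a)$ with $a\colon U\to V$ holomorphic, and its morphisms are the holomorphic maps under $U$.
The category of elements of $h_U\alg$ is the subcategory $\cE_\disc\subset\cE_\an$ of pairs $(\C^m,a)$ and polynomial maps.

We let $\cE$ stand for either of these ordinary categories.
It has finite products, given by $(V,a)\times(V',a')=(V\times V',(a,a'))$.
We write $\Funloc(\cE,\cC)$ for the $\infty$-category of functors $\cE\to\cC$ that preserve finite products and send admissible morphisms to equivalences.

\begin{prop}\label{prop:key}
The restriction functor $\rho\colon\Funloc(\cE_\an,\Sp)\to\Funloc(\cE_\disc,\Sp)$ is an equivalence.
\end{prop}

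We prove this in the next two subsections. Let us first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\Phi_X$ is an equivalence for every functor $X\colon\Tan\to\cX$.
Since $(-)\alg$ preserves colimits of functors, Lemma~\ref{lem:descent} shows that the class of such $X$ is closed under small colimits.
By the co-Yoneda formula $X\simeq\int^Uh_U\times X(U)$, every $X$ is a small colimit of functors of the form
\[ h_U\times S\colon V\longmapsto\coprod_{a\colon U\to V}S\qquad(U\in\Tan,\ S\in\cX). \]
So we may assume that $X=h_U\times S$.

Given $A\to X$, let $A(V,a)\in\cX_{/S}$ be the part of $A(V)$ lying over the summand indexed by $a$.
Coproducts in $\cX$ are disjoint and universal, so this defines an equivalence $\Fun(\Tan,\cX)_{/X}\simeq\Fun(\cE_\an,\cX_{/S})$, whose inverse takes the coproduct over $a$.
Over the summand indexed by $a$, the map \eqref{eq:chart} becomes $A(V,a)\to\prod A(V_i,p_ia)$, with the product taken in $\cX_{/S}$.
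This gives the first of the equivalences
\begin{equation}\label{eq:elements}
\Loc(X)\simeq\Funloc(\cE_\an,\cX_{/S})\simeq\Funlim\big((\cX_{/S})\op,\Funloc(\cE_\an,\cS)\big).
\end{equation}
The second comes from (F2) by exchanging the two variables.

Limits on the right are computed objectwise.
Hence passing to pointed objects or to spectrum objects amounts to replacing $\cS$ by $\cS_*$ or by $\Sp$.
The same description holds for $X\alg$ and $\cE_\disc$, compatibly with restriction.
Thus $\Phi_X$ is obtained by applying $\Funlim((\cX_{/S})\op,-)$ to $\rho$, and Proposition~\ref{prop:key} applies.
\end{proof}

\subsection{The generators}

Let $e=(\C,0)\in\cE$.
For a finite pointed set $K$, let $\C^K$ be the vector space of families $v=(v_k)_{k\in K}$ that vanish at the base point.
It depends contravariantly on $K$.

\begin{construction}
Let $F_K^\an(V,a)$ be the set of germs along $U\times\{0\}$ of holomorphic maps $f\colon U\times\C^K\to V$ with $f(x,0)=a(x)$.
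Let $F^\disc_K(\C^m,a)\subset F_K^\an(\C^m,a)$ consist of the maps whose components are polynomials in $v$ with coefficients in $R$.
Both sets are pointed by $(x,v)\mapsto a(x)$, and both are covariant in $K$ and in the object of $\cE$.
We write $F_K$ for either functor.

Clearly $F_K$ preserves finite products.
It inverts admissible morphisms, because a map that sends $U\times\{0\}$ into an open set sends a neighborhood of $U\times\{0\}$ into it.
Thus $F_K\in\Funloc(\cE,\cS_*)$.
The coordinates define a pointed map
\[ \iota\colon K\to F_K(e),\qquad k\mapsto v_k, \]
which is natural in $K$.
\end{construction}

\begin{lem}\label{lem:free}
\leavevmode
\begin{enumerate}
\item Evaluation at $e$ is conservative on $\Funloc(\cE,\cS_*)$ and on $\Funloc(\cE,\Sp)$.
\item For $B\in\Funloc(\cE,\cS_*)$, the map $\iota^*\colon\Map_*(F_K,B)\to\Map_*(K,B(e))$ is an equivalence.
\end{enumerate}
\end{lem}

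\begin{proof}
(1) For $V\subset\C^m$ we have $B(V,a)\simeq\prod_{i=1}^mB(\C,a_i)$.
For $b\in R$, the polynomial map $(s,t)\mapsto(s,s+t)$ is an isomorphism $(\C,b)\times e\to(\C,b)\times(\C,b)$ commuting with the first projections.
Apply $B$ and take the fibers of these projections.
This gives $B(e)\simeq B(\C,b)$, naturally in $B$.

(2) Suppose first that $\cE=\cE_\disc$.
By Lemma~\ref{lem:slice} and the description in \S\ref{subsec:reduction}, $\Funloc(\cE,\cS_*)$ is the $\infty$-category of augmented simplicial commutative $R$-algebras.
The space $B(e)$ underlies the augmentation ideal, and $F_K$ corresponds to the polynomial algebra $R[v]$.
The assertion is the universal property of $R[v]$.

Now let $\cE=\cE_\an$.
Let $W$ range over the open neighborhoods of $U\times\{0\}$ in $U\times\C^K$, and let $i\colon U\to W$ be the zero section.
As an unpointed functor, $F_K$ is the filtered colimit of the functors $\Hom_\cE((W,i),-)$.
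By the Yoneda lemma, and since $B$ inverts open immersions, the space of unpointed maps $F_K\to B$ is
\[ \lim_WB(W,i)\simeq B(U\times\C^K,i)\simeq B(U,\id)\times\Map_*(K,B(e)). \]
The first component is restriction to the base point $*=\Hom_\cE((U,\id),-)\to F_K$, and the second is evaluation on the coordinates.
Taking the fiber of the first component gives the result.
\end{proof}

For finite pointed sets $K$ and $L$, the maps $k\wedge-\colon L\to K\wedge L$, for $k\in K$, induce a natural map $K\wedge F_L\to F_{K\wedge L}$.
Apply this degreewise to the simplicial spheres $S^n=(\Delta^1/\partial\Delta^1)^{\wedge n}$.
We obtain maps $S^1\wedge|F_{S^n}|\to|F_{S^{n+1}}|$, that is, a functor from $\cE$ to prespectra.
Let
\[ G=\colim_n\Sigma^{-n}\Sigma^\infty|F_{S^n}|\in\Fun(\cE,\Sp) \]
be the associated functor to spectra, denoted $G_\an$ or $G_\disc$ when necessary.
As for any prespectrum,
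\begin{equation}\label{eq:pi}
\pi_jG(V,a)=\colim_n\pi_{n+j}|F_{S^n}(V,a)| .
\end{equation}
Geometric realization preserves finite products, so this formula shows that $G\in\Funloc(\cE,\Sp)$.
Being natural in $K$, the maps $\iota$ form a map of prespectra $S^n\to|F_{S^n}(e)|$.
They therefore define a map $\iota\colon\mathbb S\to G(e)$ from the sphere spectrum.

\begin{lem}\label{lem:generator}
For $E\in\Funloc(\cE,\Sp)$, the map $\iota^*\colon\map(G,E)\to E(e)$ is an equivalence.
Moreover, $G$ generates $\Funloc(\cE,\Sp)$ under shifts and colimits, and these are computed objectwise.
\end{lem}

\begin{proof}
Lemma~\ref{lem:free}(2), applied to $\Omega^\infty\Sigma^rE$ for all $r$, shows that $\iota$ induces equivalences $\map(\Sigma^\infty F_K,E)\simeq\map(\Sigma^\infty K,E(e))$, naturally in $K$.
Passing to geometric realizations and then to the colimit over $n$, we get
\[ \map(G,E)\simeq\lim_n\map(\Sigma^{-n}\Sigma^\infty S^n,E(e))\simeq E(e). \]
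Finite products of spectra are also coproducts, so $\Funloc(\cE,\Sp)$ is closed under limits and colimits in $\Fun(\cE,\Sp)$.
It is therefore stable and cocomplete, and evaluation at $e$ preserves colimits.
Hence $G$ is compact, and it generates by Lemma~\ref{lem:free}(1) and (F3).
\end{proof}

\subsection{The rescaling argument}

It remains to compare $G_\disc$ with $G_\an$.

\begin{lem}\label{lem:rescaling}
Let $Q$ be a contravariant functor from finite-dimensional complex vector spaces to abelian groups, with $Q(0)=0$.
Suppose that the endomorphism $Q(2\cdot\id_Z)-2$ of $Q(Z)$ is bijective for every $Z$.
Then the simplicial abelian group $Q(\C^{S^n})$ has $\pi_j=0$ for $j<2n$.
\end{lem}

\begin{proof}
Let $i_1,i_2$ and $p_1,p_2$ be the inclusions and projections of a direct sum $Z\oplus Z'$.
Since $Q(0)=0$, the map
\[ (i_1^*,i_2^*)\colon Q(Z\oplus Z')\to Q(Z)\oplus Q(Z') \]
has the natural section $(q,q')\mapsto p_1^*q+p_2^*q'$.
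Its kernel $Q_2(Z,Z')$ vanishes if $Z=0$ or $Z'=0$.

Take $Z=Z'=\C^{S^n}$.
Then $Q_2(Z,Z)$ is the diagonal of a $2n$-fold simplicial abelian group, with one index for each of the $2n$ circles.
The circle $\Delta^1/\partial\Delta^1$ has only one vertex, so this group vanishes whenever one of the indices is $0$.
By (F4), $\pi_jQ_2(Z,Z)=0$ for $j<2n$.
For such $j$, the map $(i_1^*,i_2^*)$ is therefore injective on $\pi_j$.

Let $\sigma\colon Z\oplus Z\to Z$ be the sum and $\delta\colon Z\to Z\oplus Z$ the diagonal.
The maps $\sigma^*$ and $p_1^*+p_2^*$ have the same composite with $(i_1^*,i_2^*)$, so they agree on $\pi_jQ(Z)$.
On this group we get
\[ Q(2\cdot\id)=\delta^*\sigma^*=\delta^*p_1^*+\delta^*p_2^*=2 . \]
Thus the automorphism $Q(2\cdot\id)-2$ of the simplicial group $Q(Z)$ induces zero on $\pi_j$, and so $\pi_jQ(Z)=0$.
\end{proof}

\begin{lem}\label{lem:comparison}
The inclusions $F_K^\disc\subset F_K^\an$ induce an equivalence $u\colon G_\disc\to\rho G_\an$.
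\end{lem}

\begin{proof}
Let $Q(Z)$ be the group of germs along $U\times\{0\}$ of holomorphic functions on $U\times Z$, modulo the polynomials on $Z$ with coefficients in $R$.
Then $Q(0)=0$, and there are exact sequences
\[ 0\to F_K^\disc(e)\to F_K^\an(e)\to Q(\C^K)\to0, \]
natural in $K$.

Expand a germ as $f=\sum_{d\ge0}f_d$, where $f_d$ is a homogeneous polynomial of degree $d$ on $Z$ with coefficients in $R$.
The operator $f(x,v)\mapsto f(x,2v)-2f(x,v)$ multiplies $f_d$ by $2^d-2$, which is nonzero for $d\ge2$.
So it is injective on $Q(Z)$.
It is also surjective.
Indeed, $\sum f_d$ converges normally near each point of $U\times\{0\}$, hence so does
\[ \sum_{d\ge2}\frac{f_d}{2^d-2}, \]
and the operator sends this germ to $f-f_0-f_1$.

By Lemma~\ref{lem:rescaling} and the long exact sequence, $F^\disc_{S^n}(e)\to F^\an_{S^n}(e)$ is bijective on $\pi_j$ for $j\le2n-2$.
By \eqref{eq:pi}, $u$ is an equivalence at $e$, and we conclude by Lemma~\ref{lem:free}(1).
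\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $E\in\Funloc(\cE_\an,\Sp)$.
Since $u$ is compatible with $\iota$, the composite
\[ \map(G_\an,E)\xrightarrow{\ \rho\ }\map(\rho G_\an,\rho E)\xrightarrow{\ u^*\ }\map(G_\disc,\rho E)\xrightarrow{\ \iota^*\ }E(e) \]
is the equivalence of Lemma~\ref{lem:generator}.
The last two arrows are equivalences by Lemmas~\ref{lem:comparison} and~\ref{lem:generator}, so the first is one too.
As $\rho$ preserves shifts and colimits and $G_\an$ generates, $\rho$ is fully faithful.
Its essential image is then closed under shifts and colimits, and it contains the generator $G_\disc$.
Hence $\rho$ is an equivalence.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\section{Square-zero extensions}\label{sec:sqzero}

We recall the definitions of \cite[\S2]{PortaII}, in a form that covers both pregeometries and an arbitrary base.

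\begin{defin}
Let $X\colon\cT\to\cX$ be a functor, let $f\colon A\to X$ be an object of $\Loc(X)$ and let $M\in\Sp(\Loc(X))$.
The space of \emph{$A$-linear derivations} is
\[ \Der_A(X,M)=\fib\big(f^*\colon\Map_{/X}(X,\Omega^\infty M)\to\Map_{/X}(A,\Omega^\infty M)\big). \]
A point of this space is a commutative square in $\Loc(X)$
\[ \begin{tikzcd}
A\arrow{r}{f}\arrow{d}[swap]{f}&X\arrow{d}{d}\\
X\arrow{r}{d_0}&\Omega^\infty M
\end{tikzcd} \]
in which $d_0$ is the zero section.
We call $f$ a \emph{square-zero extension by $M[-1]$} if some such square is cartesian.
When $\cT=\Tan$ we add the word \emph{analytic}.
\end{defin}

For closed immersions of derived analytic spaces, the next result corresponds to the comparison of analytic and algebraic cotangent complexes in \cite{PY}.

\begin{thm}\label{thm:derivations}
Let $X\colon\Tan\to\cX$ be a functor, let $A\in\Loc(X)$ and let $M\in\Sp(\Loc(X))$.
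If $A(\C)\to X(\C)$ is an effective epimorphism, then
\[ \Der_A(X,M)\longrightarrow\Der_{A\alg}(X\alg,\Phi_XM) \]
is an equivalence.
\end{thm}

We derive the structure theorem before giving the proof.
Both arguments use the fact that the coordinates of an open set $V\subset\C^m$ form a chart, so that
\begin{equation}\label{eq:coordinates}
A(V)\simeq X(V)\times_{X(\C)^m}A(\C)^m\qquad\text{for }A\in\Loc(X).
\end{equation}

\begin{cor}\label{cor:structure}
Let $f\colon A\to B$ be a local morphism of $\Tan$-structures on an $\infty$-topos, and let $n\ge0$.
The following are equivalent:
\begin{enumerate}
\item $f$ is an analytic square-zero extension by some $M[-1]$ whose underlying $B\alg$-module is $n$-connective and $2n$-truncated;
\item $f\alg$ is an $n$-small extension: its fiber $I$ is $n$-connective and $2n$-truncated, and the multiplication $I\otimes_{A\alg}I\to I$ is nullhomotopic.
\end{enumerate}
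\end{cor}

\begin{proof}
By the algebraic structure theorem \cite[7.4.1.26]{HA}, condition (2) holds if and only if $f\alg$ is a square-zero extension by an $n$-connective and $2n$-truncated module, which is then $I$.
Since $(-)\alg$ preserves pullbacks, (1) implies (2).

Assume (2).
By Theorem~\ref{thm:main} we can write $I[1]\simeq\Phi_BM$.
As $I$ is connective, $A(\C)\to B(\C)$ is an effective epimorphism.
So Theorem~\ref{thm:derivations} lifts the cartesian square presenting $f\alg$ to a point of $\Der_A(B,M)$.
The lifted square is cartesian, because $\Loc(B)\to\Loc(B\alg)$ preserves pullbacks and is conservative by \eqref{eq:coordinates}.
\end{proof}

\begin{rem}
In \cite[Corollary 2.7]{PortaII} the bounds in (1) are written for $\Omega^\infty M$.
They are to be read as bounds on the ideal $M[-1]$, as in the algebraic theorem.
\end{rem}

Theorem~\ref{thm:derivations} will follow from its analogue for pointed objects.

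\begin{lem}\label{lem:pointed}
Let $X\colon\Tan\to\cX$ be a functor, let $A$ be a pointed object of $\Loc(X)$ and let $M\in\Sp(\Loc(X))$.
Then the map
\begin{equation}\label{eq:pointed}
\Map_*(A,\Omega^\infty M)\longrightarrow\Map_*(A\alg,\Omega^\infty\Phi_XM)
\end{equation}
is an equivalence.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:descent} we may assume, as in \S\ref{subsec:reduction}, that $X=h_U\times S$.
Then \eqref{eq:elements} turns $A$ and $M$ into functors on $(\cX_{/S})\op$ with values in $\cA=\Funloc(\cE_\an,\cS_*)$ and in $\Sp(\cA)$ respectively.
A space of natural transformations is the end of the mapping spaces between the values \cite[Proposition 5.1]{GHN}.
So we may assume that $A\in\cA$ and $M\in\Sp(\cA)$, with $\Phi_X=\rho$.

The $\infty$-category $\cA$ is presentable, being a localization of $\Fun(\cE_\an,\cS_*)$ at a set of maps.
Sifted colimits in $\Funloc(\cE,\cS_*)$ are computed objectwise.
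By Lemma~\ref{lem:free}, evaluation at $e$ is thus a conservative right adjoint $\cA\to\cS$ that preserves sifted colimits, and the free objects on finite sets are the $F_K^\an$.
In this situation these free objects generate $\cA$ under sifted colimits \cite[4.7.3.18]{HA}.
Both sides of \eqref{eq:pointed} carry sifted colimits in $A$ to limits, so we may take $A=F_K^\an$.

Now $A\alg$ is the augmented $R$-algebra $R\{v\}$ of germs of holomorphic functions along $U\times\{0\}\subset U\times\C^K$.
For a spectrum object $N$ in augmented $R$-algebras, consider the restriction
\[ r_N\colon\Map_*(R\{v\},\Omega^\infty N)\to\Map_*(R[v],\Omega^\infty N). \]
By Lemma~\ref{lem:free}(2), the composite of \eqref{eq:pointed} with $r_{\rho M}$ is an equivalence.
So it suffices to show that every $r_N$ is an equivalence.

A germ that vanishes on a coordinate hyperplane $v_k=0$ is uniquely divisible by $v_k$.
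Hence the coordinates form a regular sequence in $R\{v\}$ with quotient $R$, and $R\otimes^{\mathbb L}_{R[v]}R\{v\}\simeq R$.
In other words, the cofiber of $R[v]\to R\{v\}$ in augmented $R$-algebras is the zero object.
The fiber of $r_{N[1]}$ over the base point is therefore contractible, and so $r_N\simeq\Omega r_{N[1]}$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derivations}]
By \eqref{eq:coordinates}, each $A(V)\to X(V)$ is an effective epimorphism.
So $X$ is the colimit of the \v{C}ech nerve $X_\bullet$ of $f\colon A\to X$.
By Lemma~\ref{lem:descent} it is enough to prove the theorem after base change to each $X_p$.
We may therefore assume that $f$ has a section $s$, which makes $A$ a pointed object.
From $s^*f^*\simeq\id$ we get
\[ \Der_A(X,M)=\fib(f^*)\simeq\Omega\fib(s^*)=\Omega\Map_*(A,\Omega^\infty M). \]
The same holds, compatibly, after applying $(-)\alg$, and Lemma~\ref{lem:pointed} finishes the proof.
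\end{proof}

\begin{thebibliography}{99}

\bibitem{DP} A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier \textbf{11} (1961), 201--312.

\bibitem{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017), 1225--1266.

\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, version of September 2017.

\bibitem{DAGV} J.~Lurie, \emph{Derived algebraic geometry V: structured spaces}, arXiv:0905.0459.

\bibitem{DAGIX} J.~Lurie, \emph{Derived algebraic geometry IX: closed immersions}, preprint, 2011.

\bibitem{Nuiten} J.~Nuiten, \emph{Lie algebroids in derived differential topology}, PhD thesis, Universiteit Utrecht, 2018.

\bibitem{PortaI} M.~Porta, \emph{Derived complex analytic geometry I: GAGA theorems}, arXiv:1506.09042 (2015 version).

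\bibitem{PortaII} M.~Porta, \emph{Derived complex analytic geometry II: square-zero extensions}, arXiv:1507.06602.

\bibitem{PY} M.~Porta and T.~Y.~Yu, \emph{Representability theorem in derived analytic geometry}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1704.01683.

\bibitem{Pridham} J.~P.~Pridham, \emph{A differential graded model for derived analytic geometry}, Adv. Math. \textbf{360} (2020); arXiv:1805.08538.

\bibitem{Condensed} P.~Scholze, \emph{Lectures on condensed mathematics} (joint work with D.~Clausen), lecture notes, Bonn, 2019.

\bibitem{Schwede} S.~Schwede, \emph{Stable homotopy of algebraic theories}, Topology \textbf{40} (2001), 1--41.

\bibitem{SS} S.~Schwede and B.~Shipley, \emph{Stable model categories are categories of modules}, Topology \textbf{42} (2003), 103--153.

\bibitem{Segal} G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

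\bibitem{Steffens} P.~Steffens, \emph{Derived differential geometry}, PhD thesis, Universit\'e de Montpellier, 2022.

\end{thebibliography}

\end{document}
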